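# The space of circle maps of a bordered Riemann surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circle map of a compact bordered Riemann surface $\Sigma$ is a holomorphic branched covering of the closed disk. Let $\Sigma$ have $r$ boundary circles and let its double have genus $g$. We prove that the circle maps with boundary degrees $d_1,\dots,d_r\ge g$ form a connected manifold with the homology of an $r$-torus. The bound is sharp for $r=1$. When all $d_i>6g$, this manifold is homotopy equivalent to the torus. Analogous statements hold for circle maps satisfying interpolation conditions.

We also show that linking numbers distinguish the components of the hyperbolicity locus of a separating real curve, in all its linearly normal embeddings of large degree, if and only if the curve is an $M$-curve. The proofs use the residue theorem and the signs of real 1-forms on $\partial\Sigma$.

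## 1. Introduction

Let $\Sigma$ be a compact connected Riemann surface of genus $p$ with non-empty boundary $\Gamma=c_1\cup\dots\cup c_r$. Its double $C$ is a separating real algebraic curve of genus $g=2p+r-1$, with real locus $\Gamma$. It is an *$M$-curve* if $p=0$.

A *circle map* is a non-constant continuous function $f$ on $\Sigma$, holomorphic in the interior, with $|f|=1$ on $\Gamma$. After a Möbius transformation, it extends to a *separating morphism* $C\to\mathbb P^1$, that is, one for which the preimage of $\mathbb{RP}^1$ is $\Gamma$. The restriction of $f$ to $c_i$ covers the unit circle with some degree $d_i\ge1$. We call $d=(d_1,\dots,d_r)$ the *multidegree* of $f$ and set $|d|=\sum d_i$. Let $\mathcal M_d$ be the space of circle maps of multidegree $d$, with the topology of uniform convergence.

Circle maps exist by a theorem of Ahlfors [2], and Gabard [4] showed that one can take $|d|\le p+r$. The set of $d$ with $\mathcal M_d\neq\varnothing$ is the separating semigroup of Kummer and Shaw [7]; see also [9, 11, 13].

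Here we consider the topology of $\mathcal M_d$ for a fixed surface. For planar surfaces, circle maps can be parametrized explicitly (see [3, 7, 17]). Gabard [5] asks about the structure of the set of circle maps, in particular those of least degree, and gives examples indicating that it can be disconnected. Segal's theorems [14] compare holomorphic and continuous maps in a bounded range of dimensions. For real rational functions of degree $n$ and winding number $w$ that range is $(n-|w|)/2$, so it is zero for separating ones. We know of no general result on the connectedness of $\mathcal M_d$ when $p>0$.

We solve the problem for large degrees, allowing also interpolation conditions. Let $Z$ be an effective divisor of degree $N\ge0$ in $\Sigma\setminus\Gamma$. Let $h$ be holomorphic in a neighborhood of $\Sigma$ in $C$, with $|h|<1$ on $\Sigma$. Set
$$
\mathcal M_d(h,Z)=\{f\in\mathcal M_d\mid f-h\text{ vanishes on }Z\text{, counting multiplicities}\}.
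$$
For $N=0$ this is $\mathcal M_d$. Fix points $q_i\in c_i$ and put $\operatorname{ev}(f)=(f(q_1),\dots,f(q_r))\in T^r=(S^1)^r$.

**Theorem 1.**

(a) *If $d_i\ge g+N$ for all $i$, then $\mathcal M_d(h,Z)$ is a non-empty connected manifold of dimension $2|d|-g-2N+1$, and $\operatorname{ev}:\mathcal M_d(h,Z)\to T^r$ induces an isomorphism of all integral homology groups.*

(b) *If $d_i>6(g+2N)$ for all $i$, then $\operatorname{ev}$ is a homotopy equivalence.*

The continuous maps $(\Sigma,\Gamma)\to(\text{disk},\text{circle})$ of multidegree $d$ form a space which is homotopy equivalent to $T^r$ via $\operatorname{ev}$. So the holomorphic maps have its entire homotopy type already at a finite degree, independent of the conformal structure. For $g=0$ and $d_1=N$, Theorem 1 gives the classical circle of Blaschke products of degree $N$ solving an indeterminate Nevanlinna–Pick problem.

The bound in (a) is sharp for $r=1$ and even $N$ (see §3.4). We do not know whether it is sharp for $r>1$ and $p>0$, nor whether (b) holds in the whole range of (a).

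Part (b) gives Ahlfors' theorem with parameters, with a degree independent of the parameter space.

**Corollary.** *Let $\{C_b\}_{b\in B}$ be a smooth family of separating real curves of genus $g$ over a manifold $B$. Suppose that a half $\Sigma_b$ of $C_b$, and a point $q_i(b)$ on each of its boundary circles, are chosen smoothly in $b$. If all $d_i>6g$, then there are circle maps $f_b$ of $\Sigma_b$, of multidegree $d$, depending continuously on $b$.*

The picture changes if the divisor class of the fibers is fixed. Let $g\ge1$ and embed $C$ by the complete linear system of a real divisor $L$ of degree $n\ge2g+1$. The *hyperbolicity locus* $\mathcal H$ is the set of real linear subspaces $E$ of codimension two, disjoint from $C$, such that the projection from $E$ is separating. The degrees $d_i$ of this projection are the absolute values of the linking numbers of $\mathbb RE$ with the $c_i$ (see [7]). Let $\mathcal H_d$ be the corresponding part of $\mathcal H$. It is empty unless $d$ is *admissible*, meaning that $|d|=n$ and each $d_i\ge1$ has the parity of the degree of $L$ on $c_i$.

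Shamovich and Vinnikov [15, Question 3.13] asked whether hyperbolicity loci are connected. Kummer and Shaw showed that they need not be, and asked whether two components can have the same linking numbers [7, Question 2]. Orevkov [10] constructed a space curve for which this happens. For linearly normal embeddings of large degree, the answer depends only on the topological type of the curve.

**Theorem 2.**

(a) *If $C$ is an $M$-curve, then $\mathcal H_d$ is non-empty and connected for every admissible $d$.*

(b) *If $p>0$, there are constants $a>0$ and $n_0$, depending only on $C$, with the following property. If $n\ge n_0$ and $d$ is admissible with all $d_i\ge2g$, then $\mathcal H_d$ has at least $a\,n^{2p}$ connected components.*

Theorem 1 and the Corollary are proved in Sections 2 and 3, and Theorem 2 in Section 4.

Throughout, each $c_i$ has the boundary orientation and is identified with $\mathbb R/\mathbb Z$ by a smooth positive parameter $t$ with $t(q_i)=0$. If $\omega$ is a real meromorphic 1-form on $C$ without poles on $\Gamma$, we write $\omega|_\Gamma=\hat\omega\,dt$. For a measure $\mu$ on $\Gamma$ we set $\langle\mu,\omega\rangle=\int\hat\omega\,d\mu$.

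## 2. Main lemmas

To a circle map $f$ we associate $F=i(1+f)/(1-f)$. It extends by reflection to a real meromorphic function on $C$, with $\operatorname{Im}F>0$ in $\Sigma\setminus\Gamma$. Its poles are the points of $f^{-1}(1)$. Near such a point $x$ we have
$$
F=-\frac{\lambda_x}{t-x}+O(1),\qquad\lambda_x>0,
$$
along $\Gamma$. Put $\mu_f=\sum\lambda_x\delta_x$. This measure belongs to the manifold $X$ of positive measures on $\Gamma$ whose support has exactly $d_i$ points on each $c_i$.

The first lemma is classical and goes back to [2]. Its equations are the infinitesimal form of Abel's theorem. They are used together with signs of real 1-forms in [12, §3], [13] and [9] to decide which divisors are fibers of separating morphisms.

**Lemma 2.1.** *Fix an interior point $z_0$ of $\Sigma$. The map $f\mapsto(\mu_f,\operatorname{Re}F(z_0))$ is a homeomorphism of $\mathcal M_d$ onto*
$$
\{\mu\in X\mid\langle\mu,\omega\rangle=0\text{ for all real holomorphic }\omega\}\times\mathbb R.
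$$

*Proof.* We have $\operatorname{Res}_x(F\omega)=-\lambda_x\hat\omega(x)$, so $\mu_f$ satisfies the equations by the residue theorem.

Conversely, let $\mu$ satisfy them. These are the solvability conditions of the Mittag-Leffler problem, so there is a meromorphic function $F$ on $C$ with the corresponding simple poles and principal parts. Averaging under conjugation makes $F$ real, and it is then unique up to a real additive constant. The function $\operatorname{Im}F$ vanishes on $\Gamma$ away from the poles, and is positive in $\Sigma\setminus\Gamma$ near the poles. By the minimum principle it is positive in $\Sigma\setminus\Gamma$. Hence $F$ comes from a circle map, whose degree on $c_i$ is the number of poles on $c_i$.

Simple poles and their residues depend continuously on $f$. The inverse map is continuous because $dF$ is the differential of the second kind with the given principal parts, normalized by the vanishing of its $a$-periods. ∎

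**Lemma 2.2.** (See [8] and [18, Lemma 2.2].) *A surjective submersion of manifolds with contractible fibers is a Serre fibration. In particular, it is a homotopy equivalence and has a continuous section.* ∎

For an integer $e\ge1$, let
$$
Q_e=\{x=(x_j)_{j\in\mathbb Z}\mid x_j\in\mathbb R,\ x_j<x_{j+1},\ x_{j+e}=x_j+1\}.
$$
This is an open convex subset of $\mathbb R^e$. Let $[x]$ be the image of the sequence $x$ in $\mathbb R/\mathbb Z$. The map $x\mapsto[x]$ is the universal covering of the space of $e$-point subsets of the circle. Its deck group $\mathbb Z$ acts by shifting the indices. By an *arc* we mean the image of a non-empty open interval of length at most $1$.

**Lemma 2.3.** *Let $A_1,\dots,A_k$ be arcs, possibly overlapping, with $k<e$. Then*
$$
Q_e(A_1,\dots,A_k)=\{x\in Q_e\mid[x]\text{ meets each }A_l\}
$$
*is contractible.*

*Proof.* We may assume $k\ge1$. Let $\Phi$ be the convex set of increasing homeomorphisms $\varphi$ of $\mathbb R$ with $\varphi(t+1)=\varphi(t)+e$. Each of them defines a point $x(\varphi)=(\varphi^{-1}(j))_j$ of $Q_e$. Lift $A_l$ to an interval $I_l\subset\mathbb R$. Then $[x(\varphi)]$ meets $A_l$ if and only if $\varphi(I_l)$ contains an integer. This certainly holds if $\varphi(I_l)$ has length greater than $1$.

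Choose $\kappa$ with $1<\kappa<e/k$. There is $\psi\in\Phi$ such that each $\psi(I_l)$ has length at least $\kappa$: take for $\psi'$ a positive constant plus $k$ bump functions of integral $\kappa$ supported in the arcs. In particular, our set is non-empty.

Let $\theta\mapsto x^\theta$ be a continuous map of a sphere to $Q_e(A_1,\dots,A_k)$. By compactness there is $\varepsilon>0$ such that, for every $\theta$, all gaps $x^\theta_{j+1}-x^\theta_j$ exceed $2\varepsilon$ and each $I_l$ contains a segment $[x_j^\theta-\varepsilon,x_j^\theta+\varepsilon]$. For $0<\delta\le1/4$, define $\varphi_\theta\in\Phi$ by
$$
\varphi_\theta(x^\theta_j\pm\varepsilon)=j\pm(\tfrac12-\delta)
$$
and linear interpolation. Then $x(\varphi_\theta)=x^\theta$. Put $\varphi_{\theta,s}=(1-s)\varphi_\theta+s\psi$ for $0\le s\le1$.

The difference $\varphi_\theta-\psi$ is bounded independently of $\theta$ and $\delta$. So there is $s_0>0$, independent of both, such that $|\varphi_{\theta,s}-\varphi_\theta|<1/4$ for $s\le s_0$. For these $s$, each interval $\varphi_{\theta,s}(I_l)$ still contains an integer. For $s\ge s_0$ its length is at least
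$$
(1-s)(1-2\delta)+s\kappa\ \ge\ 1-2\delta+s_0(\kappa-1),
$$
which exceeds $1$ if $\delta$ is small.

Thus $x(\varphi_{\theta,s})$ is a homotopy, within our set, from the given map to the constant $x(\psi)$. An open subset of $\mathbb R^e$ with trivial homotopy groups is contractible. ∎

Put $Q=Q_{d_1}\times\dots\times Q_{d_r}$. For $x=(x_{ij})\in Q$ we regard $[x]$ as a subset of $\Gamma$, or as a reduced divisor on $C$.

**Lemma 2.4.** *Let $O\subset\Gamma$ be open. Suppose that, for some $i$, the set $O\cap c_i$ is either $c_i$ or a union of $k$ arcs with $1\le k<d_i$. Then $Q_O=\{x\in Q\mid[x]\cap O\ne\varnothing\}$ is contractible.*

*Proof.* Let $i=1$. If $c_1\subset O$, then $Q_O=Q$. Otherwise write $O\cap c_1=A_1\cup\dots\cup A_k$ and set $Y=\bigcup_lQ_{d_1}(A_l)$. By Lemma 2.3 all intersections of the sets in this union are contractible. Hence $Y$ is contractible by the nerve theorem.

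Write $Q=Q_{d_1}\times Q'$. Then
$$
Q_O=(Y\times Q')\cup(Q_{d_1}\times Y')
$$
for an open, possibly empty, set $Y'\subset Q'$. The intersection of these two open sets is $Y\times Y'$, and its inclusion in the second one is a homotopy equivalence. Therefore $Q_O$ is homotopy equivalent to $Y\times Q'$. ∎

## 3. Proof of Theorem 1

We write $\mathcal M=\mathcal M_d(h,Z)$ and assume that $d_i\ge g+N$ for all $i$.

### 3.1. Reduction to linear equations

Let $V_Z$ be the space of real meromorphic 1-forms $\omega$ on $C$ with $(\omega)+Z+\bar Z\ge0$. Its real dimension is $g$ if $N=0$, and $g+2N-1$ otherwise. A non-zero form in $V_Z$ has at most $2g+2N-2$ zeros.

For a function $J$ holomorphic near $Z$, put
$$
R_J(\omega)=2\operatorname{Re}\sum_{z\in\operatorname{supp}Z}\operatorname{Res}_z(J\omega).
$$
Let $G=i(1+h)/(1-h)$. Applying the residue theorem to $F\omega$ on $C$ and to $G\omega$ on $\Sigma$, we get
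$$
\langle\mu_f,\omega\rangle=R_F(\omega),\qquad\frac1\pi\int_\Gamma(\operatorname{Im}G)\,\omega=R_G(\omega),\qquad\omega\in V_Z.\tag{1}
$$
Define
$$
V=\{\omega\in V_Z\mid R_G(\omega)=0\},\qquad v=\dim V,
$$
$$
K=\{\mu\in X\mid\langle\mu,\omega\rangle=0\text{ for all }\omega\in V\}.
$$
Since $\operatorname{Im}G>0$ on $\Gamma$, it follows from (1) that

$$
\hat\omega\text{ takes both signs on }\Gamma\text{ for every non-zero }\omega\in V.\tag{2}
$$

**Proposition 3.1.** *If $N=0$, then $v=g$ and $\mathcal M\cong K\times\mathbb R$. If $N>0$, then $v=g+2N-2$ and $(f,c)\mapsto c\mu_f$ is a homeomorphism $\mathcal M\times\mathbb R_{>0}\to K$.*

*Proof.* The case $N=0$ is Lemma 2.1. Let $N>0$. The principal parts at $Z$ of forms in $V_Z$ are exactly those whose total residue has zero real part. Hence $R_J$ vanishes on $V_Z$ if and only if $J$ coincides with a real constant on $Z$, counting multiplicities. In particular $R_G\ne0$, which gives the value of $v$.

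The space $V$ contains all real holomorphic forms. So each $\mu\in K$ equals $\mu_f$ for a circle map $f$, whose function $F$ is determined up to a real constant. By (1), the condition $\mu_f\in K$ means that $R_F=cR_G$ for some real $c$. Equivalently, $F-cG$ coincides with a real constant on $Z$. Taking imaginary parts at a point of $Z$, we see that $c>0$. Thus exactly one choice of the additive constant makes $F/c$ agree with $G$ on $Z$. Continuity in both directions follows from Lemma 2.1. ∎

The universal covering of $X$ is the contractible manifold $\tilde X=Q\times\mathbb R_{>0}^{|d|}$, where $(x,\lambda)$ lies over $\sum_i\sum_{j=1}^{d_i}\lambda_{ij}\delta_{x_{ij}}$. Let $\tilde K$ be the preimage of $K$. Let $\tilde{\mathcal M}\to\mathcal M$ be the pullback of $\mathbb R^r\to T^r$ under $\operatorname{ev}$.

A point of $\tilde{\mathcal M}$ over $f$ is a choice of lifts $\varphi_i:\mathbb R\to\mathbb R$ of the functions $\frac1{2\pi}\arg f|_{c_i}$. This is the same as a choice of $x\in Q$ with $[x]=f^{-1}(1)$, by the rule $x_{ij}=\varphi_i^{-1}(j)$. Hence Proposition 3.1 gives a homotopy equivalence
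$$
\tilde{\mathcal M}\simeq\tilde K.\tag{3}
$$

### 3.2. Homology

We study $\tilde K$ through the half-spaces $\langle\mu,\omega\rangle>0$. Agrachev [1] used this device for intersections of real quadrics.

**Proposition 3.2.** *The set $\tilde K$ is a manifold of dimension $2|d|-v$ with the integral homology of a point.*

*Proof.* If $v=0$, then $\tilde K=\tilde X$. Let $v\ge1$ and define $m:\tilde X\to V^*$ by $m(\mu)(\omega)=\langle\mu,\omega\rangle$.

The image of the differential of $m$ at $(x,\lambda)$ is spanned by the functionals $\omega\mapsto\hat\omega(x_{ij})$ and $\omega\mapsto\hat\omega'(x_{ij})$. A form annihilated by all of them has at least $2|d|>2g+2N-2$ zeros, so it is zero. Thus $m$ is a submersion. Therefore $\tilde K=m^{-1}(0)$ is a closed submanifold of codimension $v$ with trivial normal bundle, although we do not yet know that it is non-empty.

Let $S\cong S^{v-1}$ be the unit sphere of a Euclidean norm on $V$. Consider the open set
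$$
W=\{(\mu,\omega)\in\tilde X\times S\mid\langle\mu,\omega\rangle>0\}.
$$
Its first projection has image $\tilde X\setminus\tilde K$, and the fibers are open hemispheres. By Lemma 2.2 we have $W\simeq\tilde X\setminus\tilde K$.

Let $W_\omega$ be the fiber of the second projection over $\omega$, and put $O=\{\hat\omega>0\}$. Forgetting the weights gives a surjective submersion $W_\omega\to Q_O$ with convex fibers. By (2), $O$ meets some circle $c_i$. If it does not contain $c_i$, then $O\cap c_i$ consists of $k\ge1$ disjoint arcs. Their ends account for at least $2k$ zeros of $\omega$, since a point with $\hat\omega>0$ on both sides of it is a zero of even order. Hence
$$
k\le g+N-1<d_i.
$$
By Lemmas 2.4 and 2.2, $W_\omega$ is contractible. Another application of Lemma 2.2 gives $W\simeq S$.

Since $\tilde X$ is contractible, the Thom isomorphism now yields
$$
H_j(\tilde K)\cong H_{j+v}(\tilde X,\tilde X\setminus\tilde K)\cong\tilde H_{j+v-1}(S^{v-1}).
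$$
This group is $\mathbb Z$ for $j=0$ and is zero otherwise. ∎

Propositions 3.1 and 3.2 show that $\mathcal M$ is a manifold of the stated dimension. Indeed, for $N>0$ it is the quotient of $K$ by positive scalings. By (3), the covering $\tilde{\mathcal M}$ has the homology of a point, so $\mathcal M$ is non-empty and connected.

The lift $\tilde{\mathcal M}\to\mathbb R^r$ of $\operatorname{ev}$ is a $\mathbb Z^r$-equivariant homology isomorphism. By the spectral sequence of a covering, $\operatorname{ev}$ is a homology isomorphism too. This proves Theorem 1(a).

### 3.3. The fundamental group

For $u\in\Gamma$, let $\gamma(u)\in V^*$ be the functional $\omega\mapsto\hat\omega(u)$. Call a set $P\subset\Gamma$ *spanning* if $0$ is an interior point of the convex hull of $\gamma(P)$. For finite $P$, this means that the vectors $\gamma(u)$, $u\in P$, span $V^*$ and satisfy a linear relation with all coefficients positive. The property is preserved by adding points to $P$ and by small displacements of its points.

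By Steinitz's theorem [16], an interior point of the convex hull of a set in $\mathbb R^v$ is interior to the convex hull of at most $2v$ of its points. So, for $v\ge1$, every spanning set has a spanning subset of at most $2v$ points.

**Proposition 3.3.** *If all $d_i>6(g+2N)$, then $\tilde K$ is contractible.*

*Proof.* We may assume $v\ge1$. Let $U=\{x\in Q\mid[x]\text{ is spanning}\}$. No non-zero form in $V$ vanishes at $|d|$ points, so $\gamma([x])$ spans $V^*$ for every $x\in Q$. Hence forgetting the weights is a surjective submersion $\tilde K\to U$ with convex fibers, and $\tilde K\simeq U$.

Given $x\in U$, choose a spanning subset of $[x]$ with at most $2v$ points. Surround these points by arcs so small that any set meeting all the arcs is spanning. The configurations meeting all these arcs form a neighborhood of $x$ in $U$. We obtain an open cover $\{U_\alpha\}$ of $U$.

An intersection of at most three of the $U_\alpha$ is a product of sets $Q_{d_i}(A_1,\dots,A_k)$ with $k\le6v<d_i$. By Lemma 2.3 it is contractible, and in particular non-empty.

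It follows that $U$ is simply connected. To see this, fix a member $U_0$ of the cover and divide a given loop into paths lying in members $U_1,\dots,U_l$. Each $U_j\cap U_{j+1}$ is connected and meets $U_0$, so after a homotopy all division points lie in $U_0$. Each $U_j$ is simply connected and $U_j\cap U_0$ is connected, so the $j$-th path can be moved into $U_0$ with its ends fixed. The resulting loop is null-homotopic in $U_0$.

Thus $\tilde K$ is a simply connected manifold with the homology of a point. It is contractible by the theorems of Hurewicz and Whitehead. ∎

By (3), $\tilde{\mathcal M}$ is contractible. So $\operatorname{ev}$ induces isomorphisms of all homotopy groups, which proves Theorem 1(b).

### 3.4. Sharpness and families

**Proposition 3.4.** *Let $g\ge2$ and $N\ge0$ be even. There exist $\Sigma$, $h$, $Z$ with $r=1$ such that $\mathcal M_{g+N-1}(h,Z)=\varnothing$.*

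*Proof.* Let $C$ be the curve $y^2=P(x)$, where $P$ is a square-free real polynomial of degree $2g+2$, positive on $\mathbb R$. The function $x$ gives a circle map $f_0$ of degree $2$. By [11, Theorem 1] (see also [13, Theorem 2]), $C$ has no separating morphism of odd degree less than $g$.

Let $h=0$ and let $Z$ be the divisor of zeros of $f_0^{N/2}$ in $\Sigma$. If $f\in\mathcal M_{g+N-1}(h,Z)$, then $f/f_0^{N/2}$ is a circle map of degree $g-1$, which is impossible. ∎

For $g=0$, sharpness follows by taking $h=0$ and counting zeros.

*Proof of the Corollary.* The points $q_i(b)$ allow us to parametrize the boundary circles by $\mathbb R/\mathbb Z$, smoothly in $b$. The spaces $V_b$ of real holomorphic forms make up a smooth vector bundle over $B$. Since $m$ is a submersion for each $b$, the set $\{(b,\mu)\mid\mu\in\tilde K_b\}$ is a submanifold of $B\times\tilde X$, and its projection to $B$ is a submersion. By Proposition 3.3 and Lemma 2.2 it has a continuous section $\mu(b)$.

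The supports of the measures $\mu(b)$ are non-special divisors. Hence the real functions $F_b$ with the corresponding principal parts form a continuous bundle of affine lines over $B$. Any section of this bundle gives the required maps. ∎

## 4. Hyperbolicity loci

In this section $N=0$, so $V$ is the space of real holomorphic forms. Let $\Lambda$ be the intersection of $V^*$ with the period lattice of $C$. It has rank $g$, and $V^*/\Lambda$ is the identity component of the real Jacobian. Let $\Lambda_0\subset\Lambda$ be generated by the periods $\pi_i=\int_{c_i}$. Since $\sum\pi_i=0$, we have
$$
\operatorname{rk}\Lambda/\Lambda_0\ \ge\ g-(r-1)=2p.\tag{4}
$$

Define the lifted Abel map $\alpha:Q\to V^*$ by
$$
\alpha(x)=\sum_{i=1}^r\sum_{j=1}^{d_i}\int_0^{x_{ij}}\gamma\,dt,
$$
where the integrals with index $i$ are taken along $c_i$. The $i$-th deck transformation adds $\pi_i$ to $\alpha$.

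Let $d$ be admissible. Then $L-\sum d_iq_i$ has degree zero and has even degree on each $c_i$. So its class lies in the identity component of the real Jacobian (see [6, §4]). By Abel's theorem there is $y_0\in V^*$ such that
$$
[x]\sim L\quad\Longleftrightarrow\quad\alpha(x)\in y_0+\Lambda.\tag{5}
$$

We identify $E\in\mathcal H_d$ with the pencil cut on $C$ by the hyperplanes through $E$. Its real members are divisors $[x]$ satisfying (5). Conversely, if $[x]$ is spanning and satisfies (5), then by Lemma 2.1 it belongs to such a pencil.

The class of $\alpha(x)$ in $V^*/\Lambda_0$ depends continuously on $[x]$. For $[x]\sim L$ it lies in the discrete set $(y_0+\Lambda)/\Lambda_0$. The real members of a pencil form a circle, so we obtain a locally constant function
$$
\nu:\mathcal H_d\to(y_0+\Lambda)/\Lambda_0.
$$

*Proof of Theorem 2(a).* Here $r=g+1$ and $\pi_1,\dots,\pi_g$ form a basis of $\Lambda$, so $\Lambda=\Lambda_0$.

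First we show that every $[x]$ is spanning. Let $\omega\in V$ be non-zero. Since $\Sigma$ is planar and the boundary periods of $\omega$ are real, $\operatorname{Im}\int\omega$ is a single-valued harmonic function on $\Sigma$. It is non-constant, and it is constant on each $c_i$. By Hopf's lemma, $\hat\omega>0$ on the whole of a circle where this function attains its minimum. So $\hat\omega$ is positive at some point of $[x]$. As $\omega$ is arbitrary, $[x]$ is spanning.

Let $s\in\mathbb R^g$ act on $Q$ by adding $s_i$ to all the $x_{ij}$, for $i\le g$. Fix $x$ and consider the map $s\mapsto\alpha(s\cdot x)$. If its differential were degenerate, some non-zero $\omega$ would satisfy $\sum_j\hat\omega(x_{ij}+s_i)=0$ for all $i\le g$. Then $\omega$ would vanish somewhere on each of $g$ circles. The number of its zeros on a circle is even, so it would have at least $2g$ zeros, which is impossible.

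Thus the map is a local diffeomorphism. Increasing $s_i$ by $1$ adds $d_i\pi_i$ to its value. It therefore lifts a covering between compact tori, and so it is a diffeomorphism $\mathbb R^g\to V^*$.

Consequently $\alpha^{-1}(y_0)$ is homeomorphic to $Q/\mathbb R^g$, which is connected. The set
$$
\{(x,\lambda)\in\tilde K\mid\alpha(x)=y_0\}
$$
projects onto it by a submersion with convex fibers, so it is connected as well. By Lemma 2.1, (5), and the equality $\Lambda=\Lambda_0$, this set maps continuously onto $\mathcal H_d$. ∎

*Proof of Theorem 2(b).* We show that $\nu$ takes many values. Renumber the circles so that $d_1\ge n/r$. There are only $r$ choices of $c_1$, so the constants below may depend on this choice.

By (2), the set $\Gamma$ is spanning. By Steinitz's theorem it has a spanning subset $P_0$ of at most $2g$ points. No non-zero form vanishes identically on $c_1\setminus P_0$, so this set contains points $u_1,\dots,u_g$ such that the $\gamma(u_j)$ form a basis of $V^*$. Choose small disjoint closed segments $J_j\subset c_1\setminus P_0$ centered at these points. Then
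$$
\beta(s_1,\dots,s_g)=\sum_{j=1}^g\int_{u_j}^{s_j}\gamma\,dt
$$
embeds the box $J_1\times\dots\times J_g$ in $V^*$, and its image contains a ball of some radius $\rho>0$ about $0$.

Let $M=\lfloor(d_1-2g)/g\rfloor$. For $s$ in the box and small $\eta>0$, form the divisor of multidegree $d$ consisting of:

- the set $P_0$;
- the points $s_j,\ s_j+\eta,\ \dots,\ s_j+(M-1)\eta$ for $j=1,\dots,g$;
- the required number of further points on each circle, fixed outside $P_0\cup\bigcup J_j$.

This is possible because all $d_i\ge2g$. These divisors are reduced and spanning. Lift them to a continuous family $x(s)\in Q$. As $\eta\to0$, we have
$$
\alpha(x(s))=\mathrm{const}+M\beta(s)+o(1),
$$
uniformly on the box. By invariance of the Brouwer degree, for small $\eta$ the values $\alpha(x(s))$ cover a ball of radius $M\rho/2$.

By (5), the class modulo $\Lambda_0$ of each point of $y_0+\Lambda$ in this ball is a value of $\nu$. By (4), for large $M$ there are at least $a'M^{2p}$ such classes, where $a'>0$ depends neither on $y_0$ nor on the center of the ball. Since $M\ge n/(rg)-3$ and $\nu$ is locally constant, the result follows. ∎
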